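# Instance-optimal regret for smooth continuum-armed bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider stochastic bandits on $[0,1]^d$ whose mean reward has smoothness $\nu>0$, in the sense of a Matérn kernel or of a Hölder norm, with Gaussian or Bernoulli rewards. The known instance-dependent upper and lower bounds for Matérn kernels involve different complexity measures. We identify a single one, an integral of Lai–Robbins type defined from a regularized suboptimality gap. One policy attains it, up to a constant factor, at every mean reward function. Under mild conditions, no policy improves on it by more than a constant in a neighborhood of any instance at which it exceeds the parametric rate. For Matérn kernels with $\nu\ne2$, this determines the order of the local minimax regret at every function that lies inside the ball and has an interior maximizer. There is no logarithmic gap and no assumption on the level sets.

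## 1. Introduction

We study sequential allocation among a continuum of actions. At each of $T$ rounds, a player chooses a point of $[0,1]^d$ and receives a noisy reward whose mean is an unknown smooth function $f$. The regret is the expected loss with respect to always playing a maximizer of $f$.

With finitely many arms, the cost of each instance has been understood since Lai and Robbins (1985). An arm with gap $\Delta$ contributes $\Delta\log(T)/\mathrm{KL}$, where $\mathrm{KL}$ is the divergence needed to make that arm optimal.

For a continuum of arms [Agrawal (1995), Kleinberg (2004)], it is mainly the worst case that is understood. Suppose that $f$ lies in a ball of the reproducing kernel Hilbert space (RKHS) of a Matérn kernel with smoothness $\nu$ [Srinivas et al. (2010)]. The minimax regret is then $T^{(\nu+d)/(2\nu+d)}$ up to logarithmic factors [Valko et al. (2013), Scarlett, Bogunovic and Cevher (2017), Vakili, Khezeli and Picheny (2021); see Ma and Scarlett (2026) for the remaining gap]. The same rate holds for Hölder balls [Liu, Wang and Singh (2021)].

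Many functions are much easier than the worst case. For smoothness at most one, adaptive discretization exploits small near-optimal sets [Auer, Ortner and Szepesvári (2007), Kleinberg, Slivkins and Upfal (2008), Bubeck et al. (2011)]. Potfer and Perchet (2026) bound the regret on Lipschitz functions by integrals of the gap, as Bachoc, Cesari and Gerchinovitz (2021) had done for noiseless certified optimization. For higher smoothness, Wang, Balakrishnan and Singh (2019) obtained local minimax rates for the final optimization error, under regularity conditions on the level sets.

The closest work is that of Shekhar and Javidi (2022), who studied the cumulative regret instance by instance for Matérn kernels. Their lower bound, valid for policies with a given worst-case rate, packs the points with gap about $u$ by balls of radius $u^{1/\nu}$. Their upper bound uses the radius $u^{1/\min(1,\nu)}$. For $\nu>1$ the two can differ by a power of $T$, which leaves open what the complexity of an instance is. Separately, Mussi, Drago and Metelli (2024) pointed out that the theory of kernel bandits does not reflect the divergence of Bernoulli rewards.

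We show that the complexity is the following quantity. Let $f^\star=\max f$ and $\Delta=f^\star-f$. Let $v$ be the variance of the reward at a maximizer, and define the *regularized gap*
$$D(x)=\min_y\max\{\Delta(y),\,|x-y|^\nu\}.$$
Let $\eta$ solve
$$T\eta=\int_{[0,1]^d}\frac{v+(D\vee\eta)}{(D\vee\eta)^{1+d/\nu}}\Big(1+\log\frac{D\vee\eta}{\eta}\Big)\,dx,\tag{1}$$
and put $\Psi_T(f)=T\eta$. A single policy has regret $O(\Psi_T(f))$ for every $f$ (Theorem 1). Since a policy can be tuned to any one function, a converse must involve a neighborhood. Theorems 2 and 3 show that every policy has regret $\Omega(\Psi_T(f))$ on some small perturbation of $f$ whose own complexity is $O(\Psi_T(f))$.

Several ingredients are standard. We fit local polynomials, as in the Hölder works above, on barycentric spanners of the surviving arms [Awerbuch and Kleinberg (2008), Lattimore, Szepesvári and Weisz (2020)]. Median elimination [Even-Dar, Mannor and Mansour (2006)] avoids a union bound over cells. The removal of logarithms by tuning confidence levels is known for finitely many arms [Audibert and Bubeck (2009), Lattimore (2018)]. The lower bound uses bump perturbations, as do Shekhar and Javidi (2022).

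Three further elements make the bounds meet. The confidence levels are driven by a running estimate of the solution of (1). The bumps are placed by a packing of all scales at once, which needs no regularity of the level sets. Finally, each bump is sharpened by a cascade of smaller ones, so that the perturbed instance is no harder than the original.

### Outline

Section 2 sets up the model. Section 3 describes the policy and states the upper bound, and Section 4 states the lower bounds. Section 5 gives examples. Proofs are in the appendices.

## 2. Setup and notation

### 2.1. Mean rewards and regret

Let $\mathcal X=[0,1]^d$, let $|\cdot|$ be the supremum norm on $\mathbb R^d$, and let $\kappa=d/\nu$. Fix a smooth function $\psi$ supported in $(-1,1)^d$ with $0\le\psi\le\psi(0)=1$. We work in a normed space of continuous functions on $\mathcal X$ with two properties.

**(A1)** We have $\sup|f|\le c_1\|f\|$. On each cube of side $r$ in $\mathcal X$, the function $f$ is within $c_1\|f\|r^\nu$ of a polynomial of degree at most $\lfloor\nu\rfloor$.

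**(A2)** We have $\|\psi((\cdot-z)/r)\|\le c_2r^{-\nu}$ for all $z\in\mathcal X$ and $0<r\le1$.

Both properties hold for the Hölder space of order $\nu$ and for the Matérn RKHS of smoothness $\nu$; see Appendix A.

At round $t$ the player chooses $X_t$ and observes a reward with mean $f(X_t)$. In the *Gaussian model*, the reward is normal with variance $V\equiv1$, and $\mathcal F=\{f:\|f\|\le B\}$. In the *Bernoulli model*, the variance at mean $p$ is $V(p)=p(1-p)$, and $\mathcal F$ is further restricted to functions with values in $[0,1]$. In both models $V$ is $1$-Lipschitz and $v=V(f^\star)$.

We write $x^\star$ for a maximizer of $f$. The regret of a policy $\pi$ is
$$R_T(\pi,f)=\mathbb E\sum_{t=1}^T\Delta(X_t).$$
The player knows $T\ge5$, the model, $\nu$, $B$ and $c_1$. The notation $\lesssim$ hides constants depending only on $d,\nu,B,c_1,c_2$, and $\asymp$ means that $\lesssim$ holds in both directions. We write $\mathrm{kl}$ for the Bernoulli divergence and $\|\cdot\|_k$ for the $L^k$ norm of a random variable.

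### 2.2. The complexity of an instance

For $u\ge\eta>0$, let
$$h(u)=\frac{v+u}{u^{1+\kappa}},\qquad \varphi_\eta(u)=h(u)\Big(1+\log\frac u\eta\Big),\qquad \chi_\eta(u)=\frac{1+\log(u/\eta)}{u^{1+\kappa}}.$$
The right-hand side of (1) is $\Phi_f(\eta)=\int\varphi_\eta(D\vee\eta)\,dx$. It is positive, continuous and nonincreasing in $\eta$, so (1) has a unique solution. Since $D\le\min(\Delta,1)$, we have $\Phi_f(1)\le2$, and the solution is at most $1$. By monotonicity, for any function $g\in\mathcal F$ and any $C\ge1$,
$$\Phi_g(\eta)\le CT\eta\quad\Longrightarrow\quad\Psi_T(g)\le CT\eta.\tag{2}$$

Equation (1) can be read as a Lai–Robbins sum. At gap $u$, smoothness creates $u^{-\kappa}$ effective arms per unit volume. Each costs $(v+u)/u$ per unit of confidence. In the Bernoulli model, this cost is of order $u/\mathrm{kl}(f^\star-u,f^\star)$ when $u\le v/2$. The required confidence is of order $1+\log(Tu/\Psi_T)$, because missing an improvement of size $u$ costs $Tu$.

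**Lemma 1.** *Let $0<\eta\le1$.*

1. *If $u,u'\ge\eta$ and $u'\gtrsim u$, then $\varphi_\eta(u')\lesssim\varphi_\eta(u)$ and $\chi_\eta(u')\lesssim\chi_\eta(u)$.*
2. *We have $(v+\eta)/\eta\le\Phi_f(\eta)\lesssim h(\eta)$. In particular, $\Psi_T(f)\ge\sqrt{vT}$.*
3. *Fix $\nu'>\nu d/(\nu+d)$. For $u\ge\eta$, let $S(x)=u\,(1\vee u^{-1/\nu}|x-z|)^{\nu'}$. Then $\int_{\mathbb R^d}\chi_\eta(S(x))\,dx\lesssim u^{-1}(1+\log(u/\eta))$, with a constant that also depends on $\nu'$.*

## 3. The algorithm

### 3.1. Three subroutines

Let $0<\varepsilon\le1$, $\ell\ge1$ and $\beta(\varepsilon)=(v+\varepsilon)/\varepsilon$. Every call below uses fresh draws, so the lemmas hold conditionally on the past.

**Estimation.** In the Gaussian model, $\mathrm{Est}(x,\varepsilon,\ell)$ is the mean of $\lceil2\ell/\varepsilon^2\rceil$ rewards at $x$. In the Bernoulli model, we first compute the mean $\tilde p$ of $\lceil9\ell/\varepsilon\rceil$ rewards. We then return the mean of $\lceil9\ell(V(\tilde p)+\varepsilon)/\varepsilon^2\rceil$ further rewards.

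Pilot samples of this kind are classical [Dagum et al. (2000)]. As in kl-UCB [Cappé et al. (2013)], adaptation to the variance comes from using the deviation bound in its Kullback–Leibler form.

**Lemma 2.** *For $s\ge1$,*
$$\mathbb P\{|\mathrm{Est}(x,\varepsilon,\ell)-f(x)|>s\varepsilon\}\le4e^{-\ell s}.$$
*The expected regret of the call is at most $20\,\ell\,\beta(\varepsilon)(1+\Delta(x)/\varepsilon)^2$.*

**Selection.** Given a list of points, $\mathrm{Select}$ proceeds in rounds $i=0,1,\dots$. It computes $\mathrm{Est}(x,0.9^i\varepsilon,1)$ for each remaining point and keeps the better half, rounded up. It returns the last remaining point.

**Lemma 3.** *On the list $x_1,\dots,x_n$, the output $y$ satisfies $\|\max_if(x_i)-f(y)\|_k\lesssim\varepsilon$ for each fixed $k$. The expected regret of the call is $\lesssim\beta(\varepsilon)\sum_i(1+\Delta(x_i)/\varepsilon)^4$.*

**Fitting.** Let $M$ be the dimension of the space of polynomials of degree at most $\lfloor\nu\rfloor$, and put $K=(M+1)c_1B+M$. Let $A$ be a nonempty compact subset of a cube of side $\varepsilon^{1/\nu}$ in $\mathcal X$.

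**Lemma 4.** *There are at most $M$ points $z_i\in A$ and polynomials $L_i$, depending only on $A$, such that $P=\sum_i\mathrm{Est}(z_i,\varepsilon,\ell)L_i$ satisfies*
$$\mathbb P\Big\{\max_A|f-P|>Ks\varepsilon\Big\}\le4Me^{-\ell s},\qquad s\ge1.$$

It matters that the $z_i$ belong to $A$. When $\nu>1$, a cube of side $\varepsilon^{1/\nu}$ may contain both near-optimal points and points whose gap is far larger than $\varepsilon$.

### 3.2. The policy and its regret

Level $j$ uses the closed dyadic cubes of side $2^{-j}$ and the accuracy $\varepsilon_j=2^{-j\nu}$. Each *active* cube $Q$ carries a nonempty compact set $A(Q)\subset Q$. The sets involved are semialgebraic, so all choices can be made measurably. Put $\gamma=2+\kappa$ and $a=152\gamma$.

> **Algorithm 1.**
>
> *Initialization.* The cube $\mathcal X$ is active with $A(\mathcal X)=\mathcal X$. The leader $y_{-1}$ is arbitrary, and $\tau_{-1}=0$.
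>
> For $j=0,1,\dots$, until the $T$ rounds are used:
>
> 1. Let $N_j$ be the number of active cubes of level $j$, and set
> $$m_j=(N_j+1)\frac{V(\tau_{j-1})+\varepsilon_j}{\varepsilon_j},\qquad\lambda_j=\frac{m_0+\dots+m_j}T.$$
> If $\lambda_j\ge\varepsilon_j$, play $y_{j-1}$ until the end. Otherwise set $\ell_j=1+a\log(\varepsilon_j/\lambda_j)$.
> 2. For each active $Q$, fit a polynomial $P_Q$ on $A(Q)$ with parameters $(\varepsilon_j,\ell_j)$. Let $x_Q$ maximize $P_Q$ on $A(Q)$.
> 3. Let $y_j$ be the output of $\mathrm{Select}$, with accuracy $\varepsilon_j$, on the list formed by $y_{j-1}$ and the points $x_Q$.
> 4. Let $\tau_j=\mathrm{Est}(y_j,\varepsilon_j,\ell_j)$.
> 5. For each dyadic child $Q'$ of an active cube $Q$, let
> $$A(Q')=\{x\in A(Q)\cap Q':P_Q(x)\ge\tau_j-(K+1)\varepsilon_j\}.$$
> Declare $Q'$ active if this set is nonempty.

**Theorem 1.** *Under* (A1)*, in both models, Algorithm 1 satisfies $R_T\lesssim\Psi_T(f)$ for every $f\in\mathcal F$.*

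The proof is in Appendix B and has two parts. We first show that the gaps of the points surviving at level $j$ are of order $\varepsilon_j$, with bounded high moments. This holds even though the maximizer may have been discarded.

We then compare $\lambda_j$ with the unknown solution $\eta$ of (1). At early levels $\lambda_j$ underestimates $\eta$, which makes the policy too cautious. The total price of this caution is only of order $T\int_0^\eta\log^2(\eta/s)\,ds=2T\eta$.

## 4. Matching lower bounds

For $b>0$ and $C\ge1$, define the local minimax regret
$$\mathcal R_T(f;b,C)=\inf_\pi\ \sup\big\{R_T(\pi,g):g\in\mathcal F,\ \|g-f\|\le b,\ \Psi_T(g)\le C\Psi_T(f)\big\}.$$
The policy in the infimum may depend on $f$. The last constraint prevents a lower bound from being obtained by moving to a harder instance. By Theorem 1,
$$\mathcal R_T(f;b,C)\lesssim C\Psi_T(f).\tag{3}$$
Let $\vartheta=1$ in the Gaussian model and $\vartheta=1-f^\star$ in the Bernoulli model.

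**Theorem 2.** *Assume* (A1) *and* (A2)*, and fix $b>0$. There are constants $c,C>0$, depending only on $b,d,\nu,B,c_1,c_2$, with the following property. If $f\in\mathcal F$ satisfies $\|f\|\le B-b$ and $\vartheta>0$, and if*
$$T\ge C\vartheta^{-1-3\kappa}\qquad\text{and}\qquad\Psi_T(f)\ge C(1+\sqrt{vT}),$$
*then $\mathcal R_T(f;b,C)\ge c\,\Psi_T(f)$.*

The constants do not depend on $f$, and in particular not on $v$. Each alternative used in the proof differs from $f$ on a single cube.

Since $\Psi_T(f)\ge\sqrt{vT}$ always holds, the second condition excludes only the parametric regime. For Matérn kernels, that regime can also be handled when there is an interior maximizer.

**Theorem 3.** *Consider the Matérn RKHS with $\nu\neq2$. Let $f\in\mathcal F$ satisfy $\|f\|\le B-b$ for some $b>0$ and attain its maximum at some point of $(0,1)^d$. In the Bernoulli model, assume also that $0<f^\star<1$. Then there is a constant $C$ such that, for all large $T$,*
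$$\mathcal R_T(f;b,C)\asymp\Psi_T(f).$$
*Here the constants may depend on $f$ and $b$.*

## 5. Examples

**Example 1 (Dependence on the variance).** Lemma 1 gives $T\eta\lesssim h(\eta)$. Algorithm 1 therefore satisfies, without knowing $v$,
$$R_T\lesssim v^{\nu/(2\nu+d)}\,T^{(\nu+d)/(2\nu+d)}+T^{d/(\nu+d)}.$$
The right-hand side is the order of $\Psi_T(f)$ for constant $f$, so Theorem 2 shows that it is locally minimax around constants satisfying its hypotheses. For Bernoulli rewards with $f^\star\in\{0,1\}$, the upper bound is $T^{d/(\nu+d)}$.

**Example 2 (Ridges).** Take $v\asymp1$ and $\Delta(x)\asymp\mathrm{dist}(x,\mathcal M)^s$, where $\mathcal M$ is obtained by fixing $d-m\ge1$ coordinates. Then $D\asymp\mathrm{dist}(x,\mathcal M)^{s\vee\nu}$. Summing over dyadic values of $D$ gives
$$\Psi_T(f)\asymp T^{(1+z)/(2+z)},\qquad z=\frac d\nu-\frac{d-m}{s\vee\nu}.$$
For a quadratic ridge in the plane and the Matérn kernel with $\nu=5/2$, the local minimax regret is of order $T^{7/12}$. The worst-case rate is $T^{9/14}$.

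## 6. Conclusion

Equation (1) plays the role of the Lai–Robbins sum for smooth continuum-armed bandits. It gives the local minimax regret up to constants, and one policy attains it at all instances simultaneously.

The constants are not sharp, the horizon is assumed known, and we have not considered computational cost. In the parametric regime, we prove no lower bound when all maximizers lie on the boundary, nor for $\nu=2$. For Bernoulli rewards, our results concern the cube. They do not address the questions of Mussi, Drago and Metelli (2024) on general kernels and finite action sets.

## Appendix A. Preliminary results

### A.1. The smoothness assumptions

For Hölder norms, (A1) is Taylor's formula and (A2) follows by scaling.

The Matérn RKHS consists of the restrictions to $\mathcal X$ of the functions $F\in H^{\nu+d/2}(\mathbb R^d)$, and its norm is equivalent to the quotient norm [Kanagawa et al. (2018)]. Property (A2) again follows by scaling, and $\sup|F|\lesssim\int|\hat F|\lesssim\|F\|$.

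For the rest of (A1), split $F$ at frequency $1/r$ and apply the Cauchy–Schwarz inequality. The high-frequency part is uniformly $\lesssim r^\nu\|F\|$. The derivatives of order $\lfloor\nu\rfloor+1$ of the low-frequency part are $\lesssim r^{\nu-\lfloor\nu\rfloor-1}\|F\|$. Taylor's formula then gives (A1).

For $\nu\ne2$ and $|y|\le1$, the Cauchy–Schwarz inequality also gives
$$|F(x+y)+F(x-y)-2F(x)|\lesssim\int(1\wedge|\xi||y|)^2\,|\hat F(\xi)|\,d\xi\lesssim\|F\|\,|y|^{\nu\wedge2}.\tag{4}$$
For $\nu<2$, the left-hand side is $o(|y|^\nu)$, by density of the Schwartz functions.

### A.2. Proof of Lemma 1

If $u'=tu$ with $t\ge1$, both ratios in the first claim are at most $t^{-\kappa}(1+\log t)\lesssim1$. If $1\lesssim t\le1$, they are at most $t^{-1-\kappa}\lesssim1$. This proves the first claim, and hence the upper bound in the second.

For the lower bound, $D\le\eta$ on the set $\{|x-x^\star|\le\eta^{1/\nu}\}$, whose intersection with $\mathcal X$ has volume at least $\eta^\kappa$.

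For the third claim, substitute $x=z+u^{1/\nu}y$. The resulting integral converges because $\nu'(1+\kappa)>d$. ∎

### A.3. Proof of Lemma 2

Let $p=f(x)$. In the Gaussian model, the tail bound is immediate.

In the Bernoulli model, let
$$H(p,q)^2=(\sqrt p-\sqrt q)^2+(\sqrt{1-p}-\sqrt{1-q})^2\le\mathrm{kl}(q,p).$$
Write $p=\sin^2\theta$ and $q=\sin^2\theta'$ with $\theta,\theta'\in[0,\pi/2]$. Then $|\sin(\theta-\theta')|\le H$ and $\sqrt{V(p)}=\frac12\sin2\theta$. The product formulas for sines give
$$|\sqrt{V(p)}-\sqrt{V(q)}|\le H,\qquad|p-q|=|\sin(\theta+\theta')\sin(\theta-\theta')|\le H\big(2\sqrt{V(p)}+H\big).$$

By Chernoff's bound, the mean $\hat p_n$ of $n$ draws satisfies $\mathbb P\{n\,\mathrm{kl}(\hat p_n,p)>z\}\le2e^{-z}$. Apply this with $z=\ell s$ to the pilot sample, and then conditionally to the second sample, whose mean we call $\hat p$. Outside an event of probability $4e^{-\ell s}$, the distances $H_1=H(p,\tilde p)$ and $H_2=H(p,\hat p)$ satisfy
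$$H_1^2\le\frac{s\varepsilon}9,\qquad H_2^2\le\frac{s\varepsilon^2}{9(V(\tilde p)+\varepsilon)}\le\frac{s\varepsilon}9.$$
Hence
$$|\hat p-p|\le H_2\big(2\sqrt{V(\tilde p)}+2H_1+H_2\big)\le\tfrac23\sqrt s\,\varepsilon+\tfrac13s\varepsilon\le s\varepsilon.$$

By concavity, $\mathbb EV(\tilde p)\le V(p)$. In both models, the expected number of draws is therefore at most $20\ell(V(p)+\varepsilon)/\varepsilon^2$. Finally,
$$V(p)+\varepsilon\le v+\Delta(x)+\varepsilon\le(v+\varepsilon)(1+\Delta(x)/\varepsilon),$$
and multiplying the number of draws by $\Delta(x)$ gives the regret bound. ∎

### A.4. Proof of Lemma 3

Let $S_i$ be the list at round $i$, and let $e_x$ be the absolute estimation error at $x$ in that round. Let $x^\circ$ be the best point of $S_i$.

If $x^\circ$ is dropped, every retained point $x$ satisfies $f(x^\circ)-f(x)\le e_{x^\circ}+e_x$. Averaging over the retained points shows that the best value decreases by at most
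$$e_{x^\circ}+\frac2{|S_i|}\sum_{x\in S_i}e_x.$$
By Lemma 2, this has $L^k$ norm $\lesssim0.9^i\varepsilon$. Summing over $i$ proves the first claim.

Let $W_x=1+\Delta(x)/\varepsilon\ge1$. By the last step of the proof of Lemma 2, round $i$ costs $\lesssim0.81^{-i}\beta(\varepsilon)\sum_{S_i}W_x^2$. If the round takes place, then $|S_i|=\lceil n2^{-i}\rceil\le2^{1-i}n$. The Cauchy–Schwarz inequality gives
$$\sum_{S_i}W_x^2\le\Big(2^{1-i}n\sum_{S_0}W_x^4\Big)^{1/2}\le2^{(1-i)/2}\sum_{S_0}W_x^4.$$
The series in $i$ converges because $0.81\sqrt2>1$. ∎

### A.5. Proof of Lemma 4

Take a basis of the restrictions to $A$ of the polynomials. Choose the points $z_i\in A$ to maximize the absolute determinant of the evaluation matrix. Cramer's rule gives polynomials $L_i$ with $|L_i|\le1$ on $A$, such that $P_0=\sum_iP_0(z_i)L_i$ on $A$ for every polynomial $P_0$ of degree at most $\lfloor\nu\rfloor$.

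Taking for $P_0$ the approximation given by (A1), we obtain
$$\max_A|f-P|\le(M+1)c_1B\varepsilon+\sum_i|\mathrm{Est}(z_i,\varepsilon,\ell)-f(z_i)|.$$
Lemma 2 and a union bound conclude the proof. ∎

## Appendix B. Proof of Theorem 1

Let $\eta$ solve (1), and write $\beta_j=\beta(\varepsilon_j)$. We let the algorithm run past the horizon until it stops in step 1, and then charge $T$ plays of the leader. This can only increase the regret. The algorithm does stop, because $\lambda_j\ge1/T$.

Let $I_j$ be the indicator that steps 2–5 of level $j$ are executed, with $I_{-1}=1$. Since $m_0\le4<T$, we have $I_0=1$. Put
$$\Lambda_j=\Delta(y_j),\qquad Z_j=|\tau_j-f^\star|,\qquad G_Q=\max_{A(Q)}\Delta,\qquad e_Q=\max_{A(Q)}|f-P_Q|.$$
On $\{I_{j-1}=1\}$, give weights to the leader and to the active cubes $Q$ of level $j$:
$$W_0=1+\frac{\Lambda_{j-1}+Z_{j-1}}{\varepsilon_j},\qquad W_Q=W_0+\frac{G_Q}{\varepsilon_j}.$$
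We suppress the level in this notation, and set
$$S_j(q)=I_{j-1}\Big(W_0^q+\sum_{Q\text{ active}}W_Q^q\Big).$$
Finally, with $\Delta_Q=\min_Q\Delta$, let
$$n_j=\sum_Q(1+\Delta_Q/\varepsilon_j)^{-\gamma},$$
where the sum runs over all cubes of level $j$. A cube containing $x^\star$ contributes $1$, so $n_j\ge1$.

### B.1. The surviving points are near-optimal

Let $k=38\gamma$, so that $a=4k$. We claim that
$$\|I_j\Lambda_j\|_k\lesssim\varepsilon_j\qquad\text{and}\qquad\|S_j(q)\|_2\lesssim n_j\quad\text{for }1\le q\le18\gamma.\tag{5}$$

Fix nested dyadic cubes $Q_i^\star$ containing $x^\star$. Call $x^\star$ *alive* at level $i$ if $Q_i^\star$ is active and $x^\star\in A(Q_i^\star)$. At an executed level $i$, let $\xi_i$ be the loss of $\mathrm{Select}$, plus $2e_{Q_i^\star}$ if $x^\star$ is alive. At other levels, let $\xi_i=0$. Lemmas 3 and 4 give $\|\xi_i\|_{2k}\lesssim\varepsilon_i$.

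If $x^\star$ is alive at level $i$, then $\Delta(x_{Q_i^\star})\le2e_{Q_i^\star}$, so $\Lambda_i\le\xi_i$. In every case $\Lambda_i\le\Lambda_{i-1}+\xi_i$, because the previous leader is in the list.

Let $E_i$ be the event that $x^\star$ is alive at level $i$ and is discarded in step 5 of that level. This requires $e_{Q_i^\star}>K\varepsilon_i$ or $\tau_i>f(y_i)+\varepsilon_i$. Given the history at the start of the level, its probability is therefore $\lesssim e^{-\ell_i}\le(\lambda_i/\varepsilon_i)^a$.

Fix $j$, and for $i<j$ let
$$F_i=\bigcup_{i'\le i}\big(E_{i'}\cap\{\lambda_{i'}\le\varepsilon_j\}\big).$$
Then $\mathbb P(F_i)\lesssim(\varepsilon_j/\varepsilon_i)^a$. On $\{I_j=1\}$ we have $\lambda_{i'}\le\lambda_j<\varepsilon_j$ for all $i'\le j$. Considering the last level up to $j$ at which $x^\star$ is alive, we get
$$I_j\Lambda_j\le\xi_j+\sum_{i<j}\xi_i\mathbf 1_{F_i}.$$
By the Cauchy–Schwarz inequality,
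$$\|\xi_i\mathbf 1_{F_i}\|_k\le\|\xi_i\|_{2k}\,\mathbb P(F_i)^{1/(2k)}\lesssim\varepsilon_j^2/\varepsilon_i.$$
Summing over $i$ proves the first bound in (5).

Next, $Z_j\le\Lambda_j+|\tau_j-f(y_j)|$. By step 5, an active child $Q'$ of $Q$ satisfies
$$G_{Q'}\le Z_j+(K+1)\varepsilon_j+e_Q.$$
Hence each weight, set to zero when undefined, has $L^k$ norm $\lesssim1$. At level $0$, this follows from the boundedness of $f$.

For active $Q$ we have $W_Q\ge1+\Delta_Q/\varepsilon_j$, and thus
$$W_Q^q\le(1+\Delta_Q/\varepsilon_j)^{-\gamma}\,W_Q^{q+\gamma}.$$
Since $2(q+\gamma)\le k$, Minkowski's inequality gives the second bound in (5).

### B.2. From cubes to the integral

We show that
$$\sum_{j:\varepsilon_j>\eta}\beta_jn_j\Big(1+\log\frac{\varepsilon_j}\eta\Big)\lesssim T\eta,\qquad\beta_jn_j\lesssim T\eta\Big(\frac\eta{\varepsilon_j}\Big)^{\gamma-1}\quad\text{if }\varepsilon_j\le\eta.\tag{6}$$

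A cube $Q$ of level $j$ has volume $\varepsilon_j^\kappa$, and $D\le\Delta_Q\vee\varepsilon_j$ on $Q$. Therefore
$$\beta_jn_j\lesssim\int h(\varepsilon_j)(1+D(x)/\varepsilon_j)^{-\gamma}\,dx.$$
Fix $x$ and let $u=D(x)\vee\eta$. We have $h(\varepsilon)\le h(u)(u/\varepsilon)^\kappa$ for $\varepsilon\ge u$, and $h(\varepsilon)\le h(u)(u/\varepsilon)^{1+\kappa}$ for $\varepsilon\le u$. The integrand is thus at most $h(u)$ times
$$\begin{cases}(u/\varepsilon_j)^\kappa&\text{if }\varepsilon_j>u,\\ \varepsilon_j/u&\text{if }\eta<\varepsilon_j\le u,\\ (\eta/\varepsilon_j)^{\gamma-1}&\text{if }\varepsilon_j\le\eta.\end{cases}$$
In the first two ranges, the sum over $j$ with weights $1+\log(\varepsilon_j/\eta)$ is $\lesssim\varphi_\eta(u)$. Integrating in $x$ and using $\Phi_f(\eta)=T\eta$ gives (6).

### B.3. The regret of the levels

Let $\rho_j$ be the expected regret of level $j$, given the history at its start. All points played at that level lie in the sets $A(Q)$ or equal $y_{j-1}$. Lemmas 2 and 3 therefore give
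$$\rho_j\lesssim I_j\ell_j\beta_jS_j(4).$$

Let $\hat\beta_j=m_j/(N_j+1)$. Since $V$ is $1$-Lipschitz,
$$\beta_j/W_0\le\hat\beta_j\le\beta_jW_0.\tag{7}$$
For any $s\ge0$ and any weight $W$ of level $j$, it follows that
$$s\beta_jW^4\le s^2\hat\beta_j+\beta_j^2W^8/\hat\beta_j\le s^2\hat\beta_j+\beta_jW^9.$$
Summing over the $N_j+1$ weights yields
$$s\,\beta_jS_j(4)\le s^2m_j+\beta_jS_j(9).\tag{8}$$

*Levels with $\varepsilon_j>\eta$.* We have $\ell_j\lesssim1+\log(\varepsilon_j/\eta)+\log_+(\eta/\lambda_j)$. Applying (8) to the last term gives
$$\rho_j\lesssim\Big(1+\log\frac{\varepsilon_j}\eta\Big)\beta_jS_j(9)+I_jm_j\log_+^2\frac\eta{\lambda_j}.$$
By (5) and (6), the expectations of the first terms sum to $O(T\eta)$. Since $m_j=T(\lambda_j-\lambda_{j-1})$, with $\lambda_{-1}=0$, the second terms sum to at most
$$T\int_0^\eta\log^2(\eta/s)\,ds=2T\eta.$$

*Levels with $\varepsilon_j\le\eta$.* On $\{I_j=1\}$ we have $m_j\le T\lambda_j<T\varepsilon_j$, and $m_j\ell_j^2\le T\lambda_j\ell_j^2\lesssim T\varepsilon_j$. Thus (8) with $s=\ell_j$ gives
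$$\rho_j\lesssim T\varepsilon_j+I_j\beta_jS_j(9).$$
By (7), $I_j\beta_j(N_j+1)\le T\varepsilon_jI_jW_0$, and $\mathbb E[I_jW_0]\lesssim1$. Apply Hölder's inequality to the sum and then to the expectation. With (5) and (6), this gives
$$\mathbb E[I_j\beta_jS_j(9)]\lesssim(T\varepsilon_j)^{1-1/(2\gamma)}\big(\beta_j\,\mathbb ES_j(18\gamma)\big)^{1/(2\gamma)}\lesssim T\eta\,(\varepsilon_j/\eta)^{1/2}.$$
These levels therefore also contribute $O(T\eta)$.

### B.4. The regret of the last leader

Let $J$ be the last executed level. By (5), the indices $j$ with $\varepsilon_{j+1}\le\eta$ contribute $O(\eta)$ to $\mathbb E\Lambda_J$.

Now suppose that $\varepsilon_{j+1}>\eta$. By (7), $m_i\le\beta_iS_i(1)$, so (5) and (6) give $\|I_j\lambda_{j+1}\|_2\lesssim\eta$. The event $\{J=j\}$ implies $I_j\lambda_{j+1}\ge\varepsilon_{j+1}$. Its probability is therefore $\lesssim(\eta/\varepsilon_j)^2$, and
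$$\mathbb E[\Lambda_j\mathbf 1_{\{J=j\}}]\le\|I_j\Lambda_j\|_4\,\mathbb P\{J=j\}^{3/4}\lesssim\eta\,(\eta/\varepsilon_j)^{1/2}.$$
Summing over $j$ gives $T\,\mathbb E\Lambda_J\lesssim T\eta$. ∎

## Appendix C. Proofs of the lower bounds

We use the following standard inequality [see Garivier, Ménard and Stoltz (2019)]. Let $k_{f,g}(x)$ be the divergence from the reward law at $x$ under $f$ to that under $g$. For every policy and every event $E$ determined by the first $T$ rounds,
$$\mathbb E_f\sum_{t=1}^Tk_{f,g}(X_t)\ge\mathrm{kl}\big(\mathbb P_f(E),\mathbb P_g(E)\big).\tag{9}$$

In Sections C.1–C.4, which prove Theorem 2, let $\eta$ solve (1), and write $\Psi=T\eta$ and $w=v+\eta$. Put $\bar u=\alpha\vartheta$, where $\alpha\in(0,1]$ is a small constant fixed in Section C.3. Implied constants may depend on $\alpha$, but not on $C$.

### C.1. Large gaps can be ignored

Since $v\le\vartheta$, Lemma 1 gives $\Phi_f(\bar u)\lesssim\vartheta^{-\kappa}$. For large $C$ this is at most $T\bar u$, so $\eta\le\bar u$.

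Suppose that the set $\{D>\bar u\}$ is nonempty. In the Bernoulli model, this forces $f^\star>\alpha(1-f^\star)$. Thus $v\gtrsim\vartheta$ in both models. Lemma 1 then gives
$$\bar u/\eta\lesssim\Psi,\qquad\Psi^2\gtrsim\vartheta T\ge C\vartheta^{-3\kappa}.$$
The contribution of this set to $\Phi_f(\eta)$ is
$$\lesssim\varphi_\eta(\bar u)\lesssim\vartheta^{-\kappa}\Psi^{1/3}\lesssim C^{-1/3}\Psi.$$
For large $C$, we conclude in all cases that
$$\Psi\le2\int_{\{D\le\bar u\}}\varphi_\eta(D\vee\eta)\,dx.\tag{10}$$

Any number of the form $\Delta(x)\vee\eta$ or $D(x)\vee\eta$ that is at most $\bar u$ is also at most $2w$. In the Bernoulli model, this follows from $D\le\Delta\le f^\star$ and $\min(f^\star,1-f^\star)\le2v$. In the Gaussian model, it follows from $w\ge1$.

### C.2. A packing of all scales

Let $u(z)=\Delta(z)\vee\eta$ and $\delta(z)=(u(z)/\alpha)^{1/\nu}$. Choose $z_1,z_2,\dots$ successively, where $z_i$ minimizes $u$ on the compact set
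$$\{z\in\mathcal X:u(z)\le\bar u,\ |z-z_l|\ge4\delta(z)\text{ for all }l<i\}.$$
Stop when this set is empty, which happens after finitely many steps because $\delta\ge\eta^{1/\nu}$. Write $u_i=u(z_i)$ and $\delta_i=\delta(z_i)\le1$. These sequences are nondecreasing, so the cubes
$$J_i=\{x\in\mathcal X:|x-z_i|\le\delta_i\}$$
are disjoint.

Consider the step at which a given point stops being eligible. It shows that
$$u(y)\le\bar u\quad\Longrightarrow\quad u_l\le u(y)\ \text{ and }\ |y-z_l|<4\delta(y)\ \text{ for some }l.\tag{11}$$
It follows that
$$\Delta\vee\eta\ge(3/4)^\nu u_i\quad\text{on }J_i.\tag{12}$$
Indeed, suppose that $y\in J_i$ has $\delta(y)<3\delta_i/4$. Then (11) gives an index $l<i$ with $|z_i-z_l|<4\delta_i$, which is impossible.

Now let $D(x)\le\bar u$ and $U=D(x)\vee\eta$. Apply (11) to a point $y$ attaining the minimum in $D(x)$. This gives an index $l$ with $u_l\le U$ and $|x-z_l|\le5(U/\alpha)^{1/\nu}$. Since $U\le2w$, Lemma 1 yields
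$$\varphi_\eta(U)\lesssim w\,\chi_\eta\big(u_l\vee|x-z_l|^\nu\big).$$
By (10) and the third claim of Lemma 1,
$$\Psi\lesssim\sum_l\omega_l,\qquad\text{where }\omega_l=\frac w{u_l}\Big(1+\log\frac{u_l}\eta\Big).\tag{13}$$

### C.3. Alternatives of comparable complexity

Fix $l$, and write $z,u,\delta,J$ for $z_l,u_l,\delta_l,J_l$. Let $\nu'$ be the midpoint of the interval $(\nu d/(\nu+d),\nu)$. Let $n\ge0$ be the largest integer with $2^{n\nu}\eta\le u$. Define
$$r_i=2^{-i-1}\delta\quad(0\le i\le n),\qquad t_0=2u,\qquad t_i=2^{(n-i)\nu'}\eta\quad(1\le i\le n).$$
Starting from $f_0=f$ and $x_0=z$, set
$$f_{i+1}=f_i+t_i\,\psi\big((\cdot-x_i)/r_i\big),$$
and let $x_{i+1}$ be a maximizer of $f_{i+1}$. The alternative is $g=g_l=f_{n+1}$, with maximizer $x_g=x_{n+1}$.

*The function $g$ belongs to $\mathcal F$.* We have $t_0r_0^{-\nu}=2^{\nu+1}\alpha$, and for $i\ge1$,
$$t_ir_i^{-\nu}\le2^\nu\alpha\,2^{-(n-i)(\nu-\nu')}.$$
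Hence $\|g-f\|\le C_0\alpha$ by (A2). Also $0\le g-f\le\sum_it_i\le C_0u$. Here $C_0$ depends only on $d,\nu,c_2$.

Fix $\alpha\le1$ such that $C_0\alpha\le\min(b,1/2)$. Then $\|g-f\|\le b$. In the Bernoulli model, $0\le g\le1-\vartheta/2$. Thus $g\in\mathcal F$.

*The peak of $g$ is sharp.* Step $0$ raises the maximum by at least $u$, and step $i\ge1$ raises it by $t_i$. Therefore $|x_{i+1}-x_i|\le r_i$. The point $x_g$, and the supports of all bumps from step $i$ onward, lie within distance $2r_i$ of $x_i$. Outside that cube $g=f_i$. Consequently,
$$g=f\ \text{ and }\ \Delta_g\ge u\ \text{ outside }J,\qquad\Delta_g(y)\ge t_i\ \text{ if }i\ge1\text{ and }|y-x_g|>4r_i.\tag{14}$$

Let $S(y)=\eta\,(1\vee\eta^{-1/\nu}|y-x_g|)^{\nu'}$. We claim that
$$\Delta_g\vee\eta\gtrsim S\quad\text{on }J.\tag{15}$$
By the choice of $n$, we have $r_n\lesssim\eta^{1/\nu}$, so the claim is clear when $|y-x_g|\le4r_n$. Otherwise, since $|y-x_g|\le4r_0$ on $J$, we have $4r_i<|y-x_g|\le4r_{i-1}$ for some $1\le i\le n$. Then (14) gives $\Delta_g(y)\ge\eta(r_i/r_n)^{\nu'}\gtrsim S(y)$.

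*The complexity of $g$ is $O(\Psi)$.* The variance of $g$ at its maximum is at most $v+C_0u\lesssim w$. Up to a constant, we may therefore compute $\Phi_g(\eta)$ with the function $\varphi_\eta$ associated with $f$. We split the domain in two.

Suppose first that $D_g(x)\ge u$. Since $\Delta\le\Delta_g+C_0u$, we have $D(x)\lesssim D_g(x)$. By Lemma 1, these points contribute $\lesssim\Phi_f(\eta)$.

Suppose next that $D_g(x)<u$. By (14), the minimum defining $D_g(x)$ is attained at some $y\in J$. One of $|x-y|$ and $|y-x_g|$ is at least $|x-x_g|/2$. Using $\nu'<\nu$ in the first case and (15) in the second, we get $D_g(x)\vee\eta\gtrsim S(x)$. Also $D_g(x)\vee\eta\le u\le2w$. By Lemma 1, these points contribute
$$\lesssim w\int\chi_\eta(S)\lesssim w/\eta\le\Phi_f(\eta).$$

Thus $\Phi_g(\eta)\lesssim T\eta$. By (2), $\Psi_T(g)\le C\Psi$ for large $C$.

### C.4. Proof of Theorem 2

We first check that
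$$k_{f,g_l}(x)\lesssim\frac{u_l}w\,(\Delta(x)+\eta)\,\mathbf 1_{\{x\in J_l\}}.\tag{16}$$
The divergence vanishes outside $J_l$. For $x\in J_l$, put $p=f(x)$ and $q=g_l(x)$. Then $0\le q-p\lesssim u_l$, and $u_l\lesssim\Delta(x)+\eta$ by (12). This settles the Gaussian case, where $w\le2$.

In the Bernoulli case we may assume $q>0$, and
$$\mathrm{kl}(p,q)\le\frac{(q-p)^2}{q(1-q)}\le\frac{2(q-p)^2}{\vartheta q}.$$
If $p\ge(f^\star+\eta)/2$, then $(q-p)^2/q\lesssim u_l^2/(f^\star+\eta)$. Otherwise $\Delta(x)+\eta\ge(f^\star+\eta)/2$, while $(q-p)^2/q\le q-p\lesssim u_l$. In both cases,
$$\mathrm{kl}(p,q)\lesssim\frac{u_l(\Delta(x)+\eta)}{\vartheta(f^\star+\eta)}.$$
Finally, $\eta\le\vartheta$ implies $w\le3\vartheta(f^\star+\eta)$, as one sees by separating $f^\star\ge1/2$ from $f^\star<1/2$. This proves (16).

Suppose now that a policy has regret at most $\zeta\Psi$ on $f$ and on every $g_l$, with $\zeta\le1/64$. Let $E_l$ be the event that at most $T/2$ plays fall in $J_l$. By (14),
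$$\mathbb P_{g_l}(E_l)\le2\zeta\eta/u_l.$$
The complements of the $E_l$ are disjoint. Hence $\mathbb P_f(E_l)\ge1/2$ for all $l$, except possibly one index $l_0$.

Use (9), (16) and the inequality $\mathrm{kl}(p,q)\ge p\log(1/q)-\log2$. For $l\ne l_0$, they give
$$\frac w{u_l}\log\frac{u_l}{\zeta\eta}\lesssim\Gamma_l,\qquad\text{where }\Gamma_l=\mathbb E_f\sum_{t=1}^T(\Delta(X_t)+\eta)\mathbf 1_{\{X_t\in J_l\}}.\tag{17}$$

Call $l$ *far* if $(3/4)^\nu u_l>\eta$, and *near* otherwise. By (12), $\Delta>\eta$ on every far cube. In particular $l_0$ is near, since otherwise the regret on $f$ would be at least $\Psi/4$. The $\Gamma_l$ of the far indices sum to at most $2\zeta\Psi$, and all the $\Gamma_l$ together sum to at most $2\Psi$.

For near indices, $\omega_l\lesssim w/u_l\le w/\eta$. Combining (13) and (17), we obtain
$$\Psi\lesssim\zeta\Psi+\frac\Psi{\log(1/\zeta)}+\frac w\eta.$$
By hypothesis, $w/\eta=1+vT/\Psi\le2\Psi/C$. This is a contradiction when $\zeta$ is a small enough constant and $C$ is large enough. ∎

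### C.5. Proof of Theorem 3

The upper bound is (3). In the lower bound, constants may depend on $f$ and $b$. Note that $v>0$ and $\vartheta>0$.

Let $x^\star$ be an interior maximizer. For small $y$,
$$\Delta(x^\star+y)\le2f(x^\star)-f(x^\star+y)-f(x^\star-y).$$

*The case $\nu<2$.* By the remark following (4), $\Delta(x)=o(|x-x^\star|^\nu)$. Since $\eta\to0$ as $T\to\infty$, we get
$$\Psi_T(f)^2/T=\eta\,\Phi_f(\eta)\ge v\,\eta^{-\kappa}\,\mathrm{vol}\{\Delta\le\eta\}\longrightarrow\infty.$$
Theorem 2 therefore applies for all large $T$.

*The case $\nu>2$.* By (4) and the boundedness of $f$, we have $\Delta(x)\lesssim|x-x^\star|^2$ on $\mathcal X$. At the large horizons not covered by Theorem 2, $\Psi_T(f)\asymp\sqrt T$. We treat these by a two-point argument, of the kind used by Shamir (2013) for strongly convex problems.

Let $s=T^{-1/4}$, and for a small constant $\mu>0$ put
$$g_0(x)=f(x)+\mu\big(2-\|x-x^\star\|_2^2/d\big),\qquad g_1(x)=g_0(x)+s\,(x_1-x_1^\star),$$
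where $x_1$ denotes the first coordinate of $x$. For large $T$, both functions lie in $\mathcal F$ within distance $b$ of $f$. In the Bernoulli model, their values are bounded away from $0$ and $1$.

We have $\Delta_{g_0}(x)\asymp|x-x^\star|^2$, and hence $\Delta_{g_i}(x)+s^2\gtrsim|x-x^\star|^2$ for $i=0,1$. As $\nu>2$, this implies $D_{g_i}(x)\vee s^2\gtrsim|x-x^\star|^\nu$. Lemma 1 gives $\Phi_{g_i}(s^2)\lesssim s^{-2}=Ts^2$. By (2),
$$\Psi_T(g_i)\lesssim\sqrt T\lesssim\Psi_T(f).$$

Moving from $x^\star$ by a small multiple of $s$ in the first coordinate increases $g_1$ by an amount of order $s^2$. On the other hand, $g_1(x)-g_1(x^\star)\le s|x-x^\star|$. Therefore $\Delta_{g_1}\gtrsim s^2$ on a cube $J=\{|x-x^\star|\le c's\}$, for a small constant $c'$. Outside $J$, we have $\Delta_{g_0}\gtrsim s^2$. Moreover,
$$k_{g_0,g_1}(x)\lesssim s^2|x-x^\star|^2\lesssim s^2\Delta_{g_0}(x).$$

Suppose that $R_T(\pi,g_0)\le\zeta\sqrt T$ for a small constant $\zeta$. By Markov's inequality, under $g_0$ at least half of the plays fall in $J$ with probability at least $3/4$. The left-hand side of (9) for the pair $(g_0,g_1)$ is $\lesssim\zeta$. By Pinsker's inequality, the same event has probability at least $1/2$ under $g_1$. Thus $R_T(\pi,g_1)\gtrsim Ts^2=\sqrt T$. ∎
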